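\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cb}{\mathcal B}
\newcommand{\cd}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\bS}{\mathbf S}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\noindent
{\bf\large Multiplicative $L^p$-semigroups and the shift on Lipschitz paths}

\vspace{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
Beznea, Bezzarga, and C\^{\i}mpean proved that a multiplicative $C_0$-semigroup of
Markovian contractions on $L^p(E,\mu)$, with $E$ a Lusin measurable space and $\mu$
$\sigma$-finite, comes from a continuous flow on a larger state space.
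We give a short elementary proof, in which the flow is explicit and the embedding of
$E$ is obtained by integrating the orbit of a single function.
Neither potential theory nor Gelfand theory is needed.
The state space is compact, the flow is jointly continuous, and both are the same for
all semigroups. The same construction shows that every semi-dynamical system is
continuous in a suitable Lusin topology and has tight capacities.}

\section{Introduction}

A flow $\Phi$ on a subset of $[0,1]$ can be read off from the operators
$S_tf=f\circ\Phi_t$ by applying them to one function, the coordinate $\iota(x)=x$.
If the operators are given only on an $L^p$-space, then $S_t\iota$ is known only up to
a null set depending on $t$, and there are uncountably many such sets.
However, the primitive $\int_0^tS_s\iota\dd s$ is Lipschitz in $t$, so it is
determined by its values at rational times. Moreover, the semigroup acts on it by an
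explicit shift.

Our aim is to derive from this observation the central theorem of
Beznea, Bezzarga, and C\^{\i}mpean \cite[Theorem 5.3]{BBC}: a multiplicative
$C_0$-semigroup of Markovian contractions on $L^p(E,\mu)$ is the transition function
of a continuous flow on a Lusin space $E'\supset E$.
The proof in \cite{BBC} starts from the existence theorem of \cite{BBR} for right
processes associated with $L^p$-resolvents. It uses the fine topology to find an
absorbing set on which the process is deterministic, and then makes the trajectories
continuous by a second theorem, \cite[Theorem 2.4]{BBC}, which is proved with a Ray cone.
The proof below uses none of these results. It needs only the embedding of $E$ into an
interval, the monotone class theorem, and the Riemann integral in $L^p$.

The closest other work known to us is by Edeko, Gerlach, and K\"uhner
\cite[Section 3]{EGK}. For a finite measure they show, following an idea of Haase,
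that a Markov lattice $C_0$-semigroup is similar to the semigroup of a continuous
semiflow on a compact space, the Gelfand spectrum of an invariant subalgebra of
$L^\infty$. To reach the above theorem along this route one must also pass to a
suitable finite measure and convert an isomorphism of $L^1$-spaces into a map between
points. Here no invariant algebra is built, and the point map and its inverse are
given by formulas. For earlier point realizations of groups and semigroups of
transformations see \cite{Mac,Mar,Iw77}.

The ingredients that we combine are classical. The representation of a single
multiplicative operator by a point map goes back to von Neumann \cite{vN} and
Sikorski \cite{Sik}; see \cite{Iw76} and \cite[Section 2]{EGK} for $L^p$-versions.
Regarding a flow as a shift on a function space, and averaging in time to gain
continuity, are ideas going back to Doob \cite{Doob} and to Ambrose and Kakutani
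\cite{AK}; see also \cite{Var}. Shifts on Lipschitz functions serve as universal
models in \cite{Eb} and \cite{GH}, for group actions which are already given pointwise.

The paper is organized as follows.

In Section \ref{sec2} we introduce the shift on Lipschitz paths. As a first
application, Theorem \ref{thm:sds} recovers \cite[Theorem 2.4]{BBC} on
semi-dynamical systems.

Section \ref{sec3} contains the main result, Theorem \ref{thm:main}, whose proof is
independent of Theorem \ref{thm:sds}. Corollary \ref{cor:E} adds that one may always
take $E'=E$.

The corollary is proved in the Appendix. There we also explain why we leave aside
\cite[Theorem 4.1]{BBC} on flows driving Markov processes, which plays no role in the
two theorems above: as printed, its commutation hypothesis is too weak.

\section{Semi-dynamical systems and the shift flow}\label{sec2}

\paragraph{Lusin spaces.}
A topological (resp.\ measurable) space is called {\it Lusin} if it is homeomorphic
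(resp.\ measurably isomorphic) to a Borel subset of a compact metrizable space.
Recall that
\begin{equation}\label{eq:interval}
\mbox{a Lusin measurable space is isomorphic to a Borel subset of any interval }(a,b],\ a<b.
\end{equation}
Indeed, a compact metrizable space embeds as a closed subset of $[0,1]^\N$. Binary
expansions identify this cube measurably with a Borel subset of
$\{0,1\}^{\N\times\N}$, and the latter space is homeomorphic to a Cantor set in $(a,b]$.

\paragraph{Semi-dynamical systems.}
We use the terminology of \cite{BBC}. Let $(E,\cb)$ be a Lusin measurable space and
$\Phi=(\Phi_t)_{t\geqslant0}$ a family of measurable maps from $E$ to $E$, with
$\Phi_0=\mathrm{id}$ and $\Phi_{t+s}=\Phi_t\circ\Phi_s$.
Its {\it transition function} is given by $S_tf:=f\circ\Phi_t$.
The family $\Phi$ is a {\it semi-dynamical system} if there are measurable functions
$f_n:E\to[0,1]$, $n\in\N$, separating the points of $E$, such that
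\begin{equation}\label{eq:sd}
\lim_{t\searrow0}f_n(\Phi_t(x))=f_n(x)\quad\mbox{for all }x\in E\mbox{ and }n\in\N.
\end{equation}
When $E$ is a Lusin topological space with Borel $\sigma$-algebra $\cb$, the family
$\Phi$ is a {\it continuous flow} if all the trajectories $t\mapsto\Phi_t(x)$ are
continuous. It is {\it jointly continuous} if $(t,x)\mapsto\Phi_t(x)$ is continuous.

\paragraph{The shift on Lipschitz paths.}
Set
\[
W:=\{w:[0,\infty)\to\R\ :\ w(0)=0,\quad
0\leqslant w(t)-w(s)\leqslant t-s\ \mbox{ for }s\leqslant t\}.
\]
A function on $\Q_+$ satisfying these conditions has a unique extension to an element
of $W$. Thus $W$ is identified with a closed subset of $\prod_{r\in\Q_+}[0,r]$, and so
it is a compact metrizable space. A map into $W$ is measurable as soon as its
evaluations at rational times are measurable. Define
\begin{equation}\label{eq:shift}
\theta_t:W\to W,\qquad (\theta_tw)(r):=w(t+r)-w(t),\quad t,r\geqslant0.
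\end{equation}
Clearly $\theta_0=\mathrm{id}$ and $\theta_{t+s}=\theta_t\circ\theta_s$.
Since all the paths are $1$-Lipschitz, the map $(t,w)\mapsto w(t)$ is continuous.
Hence {\it $\theta=(\theta_t)_{t\geqslant0}$ is a jointly continuous flow on $W$}.
The rest of this section is not needed for Section \ref{sec3}.

\paragraph{Capacities.}
Let $\Phi$ be a continuous flow on $E$, $\lambda$ a finite measure, $\beta>0$, and
$u_o:=\int_0^\infty e^{-\beta t}S_tf_o\dd t$, where $f_o>0$ is bounded and measurable.
For $G$ open put $D_G(x):=\inf\{t\geqslant0:\Phi_t(x)\in G\}$. The {\it capacity} of
$M\subset E$ is
\[
c_\lambda^\beta(M):=\inf\Bigl\{\int_{[D_G<\infty]}e^{-\beta D_G}\,u_o(\Phi_{D_G})\dd\lambda\ :\
G\supset M\mbox{ open}\Bigr\}.
\]
It is called {\it tight} if $\inf_nc_\lambda^\beta(E\setminus K_n)=0$ for some
increasing sequence of compact sets $K_n$.

The next proof uses the Lusin--Souslin theorem \cite[Corollary 15.2]{Ke}: an injective
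measurable map between Lusin measurable spaces has measurable image and is an
isomorphism onto it.

\begin{thm}[cf.\ {\cite[Theorem 2.4]{BBC}}]\label{thm:sds}
Every semi-dynamical system $\Phi$ on a Lusin measurable space $(E,\cb)$ is a jointly
continuous flow for some Lusin topology with Borel $\sigma$-algebra $\cb$.
In this topology all the capacities $c_\lambda^\beta$ are tight.
\end{thm}

\begin{proof}
By \eqref{eq:sd} and the semigroup law, $f_n(\Phi_s(x))$ is right continuous in $s$,
hence measurable in $(s,x)$. Therefore
\[
j_n(x)(t):=\int_0^tf_n(\Phi_s(x))\dd s
\]
defines a measurable map $j_n:E\to W$, and $j_n\circ\Phi_t=\theta_t\circ j_n$.
The right derivative of $j_n(x)$ at $0$ is $f_n(x)$, so $(j_n)_n:E\to W^\N$ is
injective. By the Lusin--Souslin theorem it identifies $(E,\cb)$ with a Borel subset
of $W^\N$. We give $E$ the induced topology. Then $\Phi$ is the restriction of the
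coordinatewise shift, hence it is jointly continuous.

A finite Borel measure on a compact metrizable space is inner regular, so there are
compact sets $C_1\subset C_2\subset\dots\subset E$ with $\lambda(E\setminus C_n)\to0$.
The sets $K_n:=\{\Phi_t(x):0\leqslant t\leqslant n,\ x\in C_n\}$ are compact and
increasing, and $D_{E\setminus K_n}\geqslant n$ on $C_n$. Consequently,
\[
c_\lambda^\beta(E\setminus K_n)\leqslant
\|u_o\|_\infty\bigl(\lambda(E\setminus C_n)+e^{-\beta n}\lambda(E)\bigr)\longrightarrow0.
\qedhere
\]
\end{proof}

\begin{rem}
Sweeping a compact set along the trajectories, as in the last step, is a deterministic
form of the tightness argument of Lyons and R\"ockner \cite{LR}.
\end{rem}

\section{Multiplicative $L^p$-semigroups and the shift flow}\label{sec3}

Let $(E,\cb)$ be a Lusin measurable space, $\mu$ a $\sigma$-finite measure on it, and
$p\in[1,\infty)$. We write $L^p=L^p(E,\mu)$. As in \cite{BBC}, a bounded linear
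operator $\bS$ on $L^p$ is called
\begin{enumerate}
\item[-] {\it Markovian}, if $0\leqslant f\leqslant1$ implies
$0\leqslant\bS f\leqslant1$, and $\bS f_n\nearrow1$ a.e.\ for some sequence
$(f_n)_n\subset L^p$ with $f_n\leqslant1$;
\item[-] {\it multiplicative}, if $\bS(fg)=(\bS f)(\bS g)$ for all
$f,g\in L^p\cap L^\infty$.
\end{enumerate}

Split $E$ into measurable sets $E_1,E_2,\dots$ of finite measure, and choose
$1\geqslant a_1>a_2>\dots>0$ with $\sum_na_n^p\,\mu(E_n)<\infty$.
By \eqref{eq:interval} we can identify $E_n$ with a Borel subset of $(a_{n+1},a_n]$.
So, without loss of generality, from now on
\begin{equation}\label{eq:coord}
E\mbox{ is a Borel subset of }(0,1]\mbox{ and the function }\iota(x):=x
\mbox{ belongs to }L^p.
\end{equation}

We first treat a single operator. The result is classical, and under
\eqref{eq:coord} it has a short direct proof.

\begin{prop}\label{prop:one}
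If $\bS$ is Markovian and multiplicative, then $\bS\iota$ has a Borel version
$\varphi:E\to E$, and
\begin{equation}\label{eq:comp}
\bS f=f\circ\varphi\ \mbox{ a.e., for every $p$-integrable Borel function }f:E\to\R.
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi:E\to[0,1]$ be a Borel version of $\bS\iota$. By multiplicativity,
\[
\bS(\iota\cdot g|_E)=\varphi\cdot(g\circ\varphi)\quad\mbox{a.e.}
\]
for every polynomial $g$. Since $\iota,\varphi\in L^p$, dominated convergence shows
that this equality is preserved under bounded pointwise limits in $g$.
By the monotone class theorem it holds for all bounded Borel functions $g$ on $[0,1]$.

Let $f$ be as in \eqref{eq:comp}, put $f_n:=f\,1_{[|f|\leqslant n\iota]}$, and extend
$f$, $f_n$, and $f_n/\iota$ by zero to $[0,1]$. Taking $g=f_n/\iota$ we get
$\bS f_n=f_n\circ\varphi$ a.e. Since $f_n\to f$ everywhere and in $L^p$, it follows
that $\bS f=f\circ\varphi$ a.e.

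In particular, every $\bS f$ vanishes a.e.\ on $[\varphi\notin E]$.
A sequence of such functions increases to $1$ a.e., so this set is null.
We redefine $\varphi$ on it by $\varphi(x):=x$.
\end{proof}

\paragraph{Example.}
Let $E=(0,1]$, $\mu(\mathrm dx)=\mathrm dx/x$, and $\bS_tf(x)=f(e^{-t}x)$.
Integrating the orbit of $\iota$ assigns to $x$ the path $j(x)\in W$,
$j(x)(t)=x(1-e^{-t})$. Its initial slope is $x$, and $\theta_t(j(x))=j(e^{-t}x)$.
Steps 2 and 3 below establish these two properties in general.

\medskip
We come to the main result. It contains \cite[Theorem 5.3]{BBC}, where the operators
are in addition contractions, $E'$ is only required to be Lusin, and the flow is only
required to have continuous trajectories.

\begin{thm}\label{thm:main}
Let $\mu$ be a $\sigma$-finite measure on a Lusin measurable space $(E,\cb)$, let
$p\in[1,\infty)$, and let $(\bS_t)_{t\geqslant0}$ be a $C_0$-semigroup of Markovian
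multiplicative operators on $L^p(E,\mu)$. Then $E$ is a Borel subset of a compact
metrizable space $E'$, whose Borel $\sigma$-algebra has trace $\cb$ on $E$, and there
is a jointly continuous flow on $E'$ whose transition function, regarded on
$L^p(E',\overline\mu)$, equals $(\bS_t)_{t\geqslant0}$.
Here $\overline\mu:=\mu(\,\cdot\,\cap E)$.

More precisely, there is a measurable isomorphism $j$ from $E$ onto a Borel subset of
$W$ such that
\begin{equation}\label{eq:main}
\bS_t(F\circ j)=F\circ\theta_t\circ j\quad\mu\mbox{-a.e.}
\end{equation}
for every $t\geqslant0$ and every Borel function $F:W\to\R$ with $F\circ j\in L^p$.
\end{thm}

\begin{proof}
{\it Step 1: the map $j$.}
Assume \eqref{eq:coord} and consider the Riemann integrals in $L^p$
\[
u_t:=\int_0^t\bS_s\iota\dd s,\qquad t\geqslant0.
\]
Since $0\leqslant\bS_s\iota\leqslant1$, we have
\begin{equation}\label{eq:lip}
u_0=0\quad\mbox{and}\quad0\leqslant u_t-u_s\leqslant t-s\quad\mbox{a.e., for }s\leqslant t.
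\end{equation}
By strong continuity $n\,u_{1/n}\to\iota$ in $L^p$. Hence, along a subsequence,
\begin{equation}\label{eq:slope}
n_k\,u_{1/n_k}(x)\longrightarrow x\quad\mbox{for a.e. }x\in E.
\end{equation}
Fix Borel versions of $u_r$, $r\in\Q_+$, and a null set $N\in\cb$ outside which
\eqref{eq:slope} holds and \eqref{eq:lip} holds for all rational $s\leqslant t$.
Define a measurable map $j:E\to W$ by
\[
j(x)(r):=\begin{cases}u_r(x),&x\in E\setminus N,\\ rx,&x\in N,\end{cases}
\qquad r\in\Q_+.
\]
Letting $r\to t$ and using \eqref{eq:lip}, we see that $x\mapsto j(x)(t)$ is a Borel
version of $u_t$ for every real $t\geqslant0$.

\medskip
{\it Step 2: the inverse of $j$.}
The function
\[
\rho:W\to[0,1],\qquad\rho(w):=\limsup_{k\to\infty}\,n_k\,w(1/n_k),
\]
is Borel, and $\rho(j(x))=x$ for every $x\in E$, including $x\in N$.
So $j$ is injective, its inverse is measurable, and its image
$j(E)=\{w\in\rho^{-1}(E):j(\rho(w))=w\}$ is a Borel subset of $W$.

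\medskip
{\it Step 3: the semigroup acts as the shift.}
Fix $t\geqslant0$ and let $\varphi_t:E\to E$ be the map given by Proposition
\ref{prop:one} for $\bS_t$. The semigroup law gives $\bS_tu_r=u_{t+r}-u_t$.
Applying \eqref{eq:comp} to the function $x\mapsto j(x)(r)$, we obtain for a.e.\ $x$,
simultaneously for all $r\in\Q_+$,
\[
j(\varphi_t(x))(r)=\bS_tu_r(x)=j(x)(t+r)-j(x)(t)=\theta_t(j(x))(r).
\]
Thus $j\circ\varphi_t=\theta_t\circ j$ a.e. Using \eqref{eq:comp} once more,
\[
\bS_t(F\circ j)=F\circ j\circ\varphi_t=F\circ\theta_t\circ j\quad\mbox{a.e.},
\]
which is \eqref{eq:main}.

Finally, take $E':=W$ with the flow $\theta$, and identify $E$ with $j(E)$.
Then \eqref{eq:main} says that $F\mapsto F\circ\theta_t$ is well defined on
$L^p(E',\overline\mu)=L^p(E,\mu)$ and equals $\bS_t$.
\end{proof}

Since no topology on $E$ is prescribed, the points of $E'\setminus E$ can be absorbed
into a null subset of $E$ whenever $E$ is uncountable. This leads to the following
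complement, proved in Appendix (A.1).

\begin{cor}\label{cor:E}
In Theorem \ref{thm:main} one may take $E'=E$. That is, there are a compact metrizable
topology on $E$ with Borel $\sigma$-algebra $\cb$ and a jointly continuous flow $\Phi$
on $E$ such that $\bS_tf=f\circ\Phi_t$ a.e., for all $t\geqslant0$ and $f\in L^p$.
\end{cor}

\begin{rem}
$(i)$ The maps $\varphi_t$ are used for one value of $t$ at a time. We never need them
to satisfy the semigroup law or to depend measurably on $t$, and we never need an
invariant set of full measure. The law and the continuity hold everywhere on $W$ by
\eqref{eq:shift}, before any measure is considered.

$(ii)$ The topology in Corollary \ref{cor:E} depends on the semigroup. The corollary
says nothing about continuity in a topology given in advance.
\end{rem}

\section*{Appendix}

\begin{proof}[(A.1) Proof of Corollary \ref{cor:E}]
Suppose first that $E$ is uncountable. We use the Borel isomorphism theorem: any two
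uncountable Lusin measurable spaces are isomorphic \cite[Theorem 15.6]{Ke}.
Being isomorphic to $[0,1]^2$, the space $E$ contains uncountably many disjoint
uncountable measurable sets. By $\sigma$-finiteness one of them, say $M$, is null.
The Borel set $W\setminus j(E\setminus M)$ contains $j(M)$, so it is uncountable and
hence isomorphic to $M$. Therefore $j|_{E\setminus M}$ extends to a measurable
isomorphism $J:E\to W$. Transport the topology of $W$ to $E$ through $J$, and put
$\Phi_t:=J^{-1}\circ\theta_t\circ J$. Since $J=j$ a.e., \eqref{eq:main} with
$F=f\circ J^{-1}$ gives $\bS_tf=f\circ\Phi_t$ a.e.

Now let $E$ be countable, and assume \eqref{eq:coord}. If $\mu(\{x\})>0$, then
$t\mapsto\varphi_t(x)=\bS_t\iota(x)$ is a continuous real function with values in the
countable set $E$, so it is constantly equal to $x$. By \eqref{eq:comp} every $\bS_t$
is the identity. We take $\Phi_t=\mathrm{id}$ and any compact metrizable topology on
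$E$, for instance that of a finite set or of a convergent sequence with its limit.
\end{proof}

\noindent{\it (A.2) On the commutation hypothesis in \cite[Theorem 4.1]{BBC}.}
That statement concerns a right process $X$ and a jointly continuous flow $\Phi$, with
extended weak generators $L$ and $D$. It asserts that $\Phi_t(X_t)$ is again a right
process, provided that $X$ has a Feller-type property and that $DL$ and $LD$ have the
same domain and agree on it. These domains are, by definition, subsets of
$\cd(D)\cap\cd(L)$. The proof in \cite{BBC} uses the commutation of the two transition
functions. The following example shows that this does not follow from the printed
hypothesis.

Let $\gamma$ be an increasing homeomorphism of $\R$ whose Stieltjes measure
$\mathrm d\gamma$ is singular with respect to the Lebesgue measure, with
$\gamma(0)=0$, $\gamma(1)=1$, $\gamma(2)=3$, and $\gamma(3)=4$.
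Let $\Phi_t(x)=x+t$, and let $X$ be the deterministic Feller process
$X_t(x)=\gamma^{-1}(\gamma(x)+t)$.

By the definition in \cite[Section 3]{BBC}, a function $u\in\cd(D)$ is right
continuous and locally integrable, and its right difference quotients converge
pointwise to $Du$ with a locally integrable majorant. Integrating them over $[a,b]$
gives $u(b)-u(a)=\int_a^bDu\dd x$. If also $u\in\cd(L)$, then
$v:=u\circ\gamma^{-1}\in\cd(D)$, and so
$u(b)-u(a)=\int_a^b(Dv)\circ\gamma\dd\gamma$. As $\mathrm dx$ and $\mathrm d\gamma$
are mutually singular, $u$ is constant. Thus $DL$ and $LD$ are both the zero operator
on the constants, and the printed hypothesis holds.

However, the maps $\chi_t(x):=\Phi_t(X_t(x))$ satisfy
$\chi_1(\chi_1(0))=\chi_1(2)=4$, while $\chi_2(0)=\gamma^{-1}(2)+2<4$.
Hence $\Phi_t(X_t)$ is not a time-homogeneous Markov process.

\begin{thebibliography}{99}

\bibitem{AK}
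W. Ambrose and S. Kakutani,
Structure and continuity of measurable flows,
{\it Duke Math. J.} {\bf 9} (1942), 25--42.

\bibitem{BBC}
L. Beznea, M. Bezzarga, and I. C\^{\i}mpean,
Continuous flows driving Markov processes and multiplicative $L^p$-semigroups,
arXiv:2411.09407 (version of November 2024).

\bibitem{BBR}
L. Beznea, N. Boboc, and M. R\"ockner,
Quasi-regular Dirichlet forms and $L^p$-resolvents on measurable spaces,
{\it Potential Anal.} {\bf 25} (2006), 269--282.

\bibitem{Doob}
J. L. Doob,
One-parameter families of transformations,
{\it Duke Math. J.} {\bf 4} (1938), 752--774.

\bibitem{Eb}
E. Eberlein,
Einbettung von Str\"omungen in Funktionenr\"aume durch Erzeuger vom endlichen Typ,
{\it Z. Wahrsch. Verw. Gebiete} {\bf 27} (1973), 277--291.

\bibitem{EGK}
N. Edeko, M. Gerlach, and V. K\"uhner,
Measure-preserving semiflows and one-parameter Koopman semigroups,
{\it Semigroup Forum} {\bf 98} (2019), 48--63; arXiv:1511.02342.

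\bibitem{GH}
Y. Gutman and Q. Huo,
On the representation of measurable and continuous dynamical systems by Lipschitz
functions, arXiv:2505.14653 (2025).

\bibitem{Iw76}
A. Iwanik,
Pointwise induced operators on $L_p$-spaces,
{\it Proc. Amer. Math. Soc.} {\bf 58} (1976), 173--178.

\bibitem{Iw77}
A. Iwanik,
Pointwise induced semigroups of $\sigma$-endomorphisms,
{\it Colloq. Math.} {\bf 38} (1977), 27--35.

\bibitem{Ke}
A. S. Kechris,
{\it Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LR}
T. J. Lyons and M. R\"ockner,
A note on tightness of capacities associated with Dirichlet forms,
{\it Bull. London Math. Soc.} {\bf 24} (1992), 181--184.

\bibitem{Mac}
G. W. Mackey,
Point realizations of transformation groups,
{\it Illinois J. Math.} {\bf 6} (1962), 327--335.

\bibitem{Mar}
G. Maruyama,
Transformations of flows,
{\it J. Math. Soc. Japan} {\bf 18} (1966), 303--330.

\bibitem{vN}
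J. von Neumann,
Einige S\"atze \"uber messbare Abbildungen,
{\it Ann. of Math.} {\bf 33} (1932), 574--586.

\bibitem{Sik}
R. Sikorski,
On the inducing of homomorphisms by mappings,
{\it Fund. Math.} {\bf 36} (1949), 7--22.

\bibitem{Var}
V. S. Varadarajan,
Groups of automorphisms of Borel spaces,
{\it Trans. Amer. Math. Soc.} {\bf 109} (1963), 191--220.

\end{thebibliography}
\end{document}
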